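\documentclass[12pt]{amsart}

\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\Qb{{\bar{\mathbb Q}}}

\newcommand\cA{{\mathcal A}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cL{{\mathcal L}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\cW{{\mathcal W}}

\newcommand\red{{\rm red}}
\newcommand\End{{\rm End}}
\newcommand\Ext{{\rm Ext}}
\newcommand\Gal{{\rm Gal}}
\newcommand\GL{{\rm GL}}
\newcommand\Hom{{\rm Hom}}
\newcommand\Int{{\rm Int}}
\newcommand\Lie{{\rm Lie}}
\newcommand\Out{{\rm Out}}
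\newcommand\Pic{{\rm Pic}}
\newcommand\SL{{\rm SL}}
\newcommand\trdeg{{\rm tr.deg}}

\numberwithin{equation}{section}

\title[Birational finiteness of quotients]{Finitude birationnelle des quotients
et des vari\'et\'es homog\`enes/Birational finiteness of quotients and
homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\bigskip \noindent
{\sc Rubrique~:} G\'eom\'etrie alg\'ebrique.

\bigskip \bigskip

\maketitle

\bigskip \noindent
{\sc R\'esum\'e.} Soit $G$ un groupe alg\'ebrique lin\'eaire op\'erant sur une
vari\'et\'e $X$, sur un corps alg\'ebriquement clos de caract\'eristique nulle.
Nous montrons que les quotients rationnels de $X$ par tous les sous-groupes
ferm\'es de $G$ ne forment qu'un nombre fini de classes birationnelles. En
chaque dimension, les espaces homog\`enes des groupes lin\'eaires connexes ne
forment eux aussi qu'un nombre fini de classes birationnelles~; sur un corps
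quelconque de caract\'eristique nulle, cela reste vrai \`a torsion pr\`es.
Enfin, pour $G$ connexe, $G/H$ est rationnel d\`es que $G \to G/H$ admet une
section rationnelle, par exemple lorsque $H$ est sp\'ecial.

\bigskip \noindent
{\sc Abstract.} Let a linear algebraic group $G$ act on a variety $X$, over an
algebraically closed field of characteristic zero. We show that the rational
quotients of $X$ by all closed subgroups of $G$ form only finitely many
birational classes. In each dimension, the homogeneous spaces of connected
linear groups also form only finitely many birational classes; over an
arbitrary field of characteristic zero, this remains true up to twisting.
Finally, for connected $G$, the space $G/H$ is rational as soon as $G \to G/H$
has a rational section, for example when $H$ is special.

\section{Introduction}
\label{sec:int}

Let $k$ be an algebraically closed field of characteristic $0$, and $G$ a
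linear algebraic group acting on a variety $X$. Rosenlicht's theorem
\cite[Thm.~2]{Rosenlicht-I} provides a rational quotient
$X \dasharrow X/G$. Its base has function field $k(X)^G$, and its generic
fiber is a homogeneous variety over that field. These two data determine the
action up to birational equivalence \cite[Prop.~1]{BP}.

For connected solvable groups, the generic fiber has a rational point and is
rational, so that its birational type depends only on its dimension. Brion and
Peyre showed that the existence of rational points characterizes these groups,
which they call very special \cite[Thm.~2]{BP}. For other groups, there is no
such simple answer. Saltman \cite{Saltman-I} constructed finite subgroups
$H \subset \GL_n$ such that neither $\bA^n/H$ nor $\GL_n/H$ is stably rational
(see \cite{CS} for a survey). Also, the closed subgroups of a given group
usually form infinitely many conjugacy classes, and these may have moduli.

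One may then ask how many birational types actually occur. For quotients, the
answer is as follows:

\begin{theorem}\label{thm:quot}
Let $G$ be a linear algebraic $k$-group and $X$ a $G$-variety. As $H$ runs
over all closed subgroups of $G$, the fields $k(X)^H$ form finitely many
isomorphism classes over $k$.
\end{theorem}

In particular, for each $n$, only finitely many fields up to isomorphism are
of the form $k(x_1,\ldots,x_n)^H$ with $H$ a closed subgroup of $\GL_n$. Thus,
Noether's problem over $k$ has finitely many instances in each dimension.

For homogeneous varieties, we may let the group and the ground field vary as
well, and fix only the dimension:

\begin{theorem}\label{thm:hom}
For any $d \geq 0$, there is a finite list of pairs $(G_i,H_i)$, where $G_i$
is a connected reductive $\Qb$-group and $H_i$ a closed subgroup, with the
following property.

Let $K$ be a field of characteristic $0$, and $Z$ a $K$-variety of dimension
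$d$, homogeneous under a connected linear algebraic $K$-group $G$. Then $Z$ is
$K$-birational to a product $Z^* \times \bA^m$, where $Z^*$ is homogeneous
under a reductive quotient $G^*$ of $G$, and the pair $(G^*,Z^*)$ is
isomorphic over $\bar{K}$ to some $(G_i,G_i/H_i)$.
\end{theorem}

No assumption is made on the stabilizers, and $Z$ need not have a rational
point. We may now state some consequences:

\begin{corollary}\label{cor:fin}
Let $d \geq 0$.

\begin{enumerate}

\item[{\rm (i)}] Let $K$ be a field of characteristic $0$ having finitely many
extensions of each degree; for example, $K$ is algebraically closed, real
closed or $p$-adic. Then the $d$-dimensional $K$-varieties that are
homogeneous under some connected linear algebraic group form finitely many
$K$-birational classes.

\item[{\rm (ii)}] There are finitely many $k$-varieties $Z_j$, each with an
action of a linear algebraic group $A_j$, such that the following holds. If a
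connected linear algebraic $k$-group $G$ acts on a variety $X$ with general
orbits of dimension $d$, then the generic fiber of $X \dasharrow X/G$ is
birational to the twist of some $Z_j$ by an $A_j$-torsor over $k(X)^G$.

\item[{\rm (iii)}] The quotients $V/H$, where $H$ is a finite group of
essential dimension at most $d$ over $k$ and $V$ is a faithful $H$-module,
form finitely many stable birational classes.

\end{enumerate}

\end{corollary}

Our last result singles out a large family of homogeneous spaces that lie in
the rational class:

\begin{theorem}\label{thm:sec}
Let $G$ be a connected linear algebraic $k$-group, and $H$ a closed subgroup
such that $G \to G/H$ has a rational section. Then $G/H$ is rational. In
particular, this holds whenever $H$ is special in the sense of Serre.
\end{theorem}

Under this assumption, $G/H$ is clearly stably rational; the point is to
cancel the extra variables. Chin and Zhang \cite{CZ} proved the rationality of
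$G/H$ for connected $H$ in three situations: $H$ is solvable;
$\dim G/H \leq 10$; or $H$ has maximal rank and $G$ has simple factors of
types $A$, $C$, $B_3$, $G_2$. Like them, we use the quotient of $G/H$ by a
Borel subgroup (see also \cite{Popov}). Our results do not decide the
rationality of $G/H$ for an arbitrary connected subgroup $H$.

We are not aware of earlier finiteness results like Theorems \ref{thm:quot}
and \ref{thm:hom}, but the tools are classical. The reduction of invariants of
abelian normal subgroups to actions on tori underlies the work of Swan
\cite{Swan}, Lenstra \cite{Lenstra} and Saltman \cite{Saltman-II} on Noether's
problem. We combine it with Jordan's theorem and with the following
observation. Apart from unipotent radicals, the infinitely many subgroups of
$G$ differ only by sublattices of finitely many character groups, and the
birational type sees such a sublattice only through its isomorphism class and
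its embedding modulo a fixed integer. The moduli of unipotent radicals are
removed by a separate argument.

In Section \ref{sec:env}, we enlarge every reductive subgroup by a torus, so
as to reach a finite list. Section \ref{sec:tor} contains the first step in
the proof of Theorem \ref{thm:quot}, and Section \ref{sec:uni} deals with
unipotent radicals. The proof is completed in Section \ref{sec:compl}. Theorem
\ref{thm:hom} and Corollary \ref{cor:fin} are proved in Section \ref{sec:hom},
and Theorem \ref{thm:sec} in Section \ref{sec:sec}.

\medskip

\noindent
{\bf Notation and conventions.}
All fields have characteristic $0$. For any field $K$, we choose an algebraic
closure $\bar{K}$ and an embedding $\Qb \subset \bar{K}$. Varieties are
integral, and subgroups are closed. We write $G^0$, $\pi_0(G)$ and $R_u(G)$
for the identity component, the group of components and the unipotent radical
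of $G$. \emph{Reductive} groups need not be connected. A $G$-variety $Z$ is
\emph{homogeneous} if $G(\bar{K})$ acts transitively on $Z(\bar{K})$.

We use the following results.

\begin{enumerate}

\item[(R)] A variety homogeneous under a split connected solvable $K$-group
(for example, a unipotent one) has a $K$-point and is $K$-rational. See
\cite[Thm.~10]{Rosenlicht-I} and \cite{Brion}.

\item[(M)] Every linear algebraic $K$-group $G$ is a semi-direct product
$L \ltimes R_u(G)$, where $L$ is a reductive subgroup, called a Levi subgroup.
Every reductive subgroup is conjugate under $R_u(G)(K)$ to a subgroup of $L$.
See \cite{Mostow}.

\item[(BT)] For any unipotent subgroup $V$ of a connected reductive $k$-group
$G$, there is a parabolic subgroup $P$ such that $V \subset R_u(P)$, and $P$
is stable under all automorphisms of $G$ (semilinear or not) that stabilize
$V$. See \cite[Prop.~3.1]{BT}.

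\item[(J)] Every finite subgroup of $\GL_n(k)$ has a normal abelian subgroup
of index at most $J(n)$, a constant depending only on $n$. See
\cite[\S 36]{CR}.

\item[(JZ)] The group $\GL_r(\bZ)$ has finitely many conjugacy classes of
finite subgroups. A finite group has finitely many isomorphism classes of
lattices of rank $r$. See \cite[\S 79]{CR}.

\item[(BS)] Every linear algebraic $k$-group $G$ has a finite subgroup $F$
such that $G = F \cdot G^0$. See \cite[Lem.~5.11]{BS}.

\end{enumerate}

\section{Enlarging a reductive subgroup}
\label{sec:env}

We begin with a well-known rigidity property.

\begin{lemma}\label{lem:rig}
Let $G$ be a linear algebraic $k$-group.

\begin{enumerate}

\item[{\rm (i)}] The connected semisimple subgroups of $G$ form finitely many
conjugacy classes.

\item[{\rm (ii)}] Given a connected subgroup $C$ and an integer $m$, the
subgroups with identity component $C$ and at most $m$ components form finitely
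many conjugacy classes.

\end{enumerate}

If $G$ and $C$ are defined over $\Qb$, then each of these classes contains a
subgroup defined over $\Qb$.
\end{lemma}

\begin{proof}
The homomorphisms from a given semisimple Lie algebra to $\Lie(G)$ form a
scheme of finite type, and so do the homomorphisms from a given finite group
to $N_G(C)/C$. In both cases, the orbits under conjugation are open, since the
relevant first cohomology groups vanish \cite{Richardson, Weil}. So there are
finitely many orbits, and each of them has a $\Qb$-point if $G$ and $C$ are
defined over $\Qb$. Only finitely many Lie algebras and finite groups need to
be considered.
\end{proof}

\begin{proposition}\label{prop:env}
Let $G$ be a reductive $k$-group. One may associate with any reductive
subgroup $H \subset G$ a torus $T = T(H) \subset G$, in such a way that:

\begin{enumerate}

\item[{\rm (i)}] $H$ normalizes $T$. The group $(HT)^0$ has radical $T$, and
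has the same derived subgroup as $H^0$.

\item[{\rm (ii)}] The groups $HT$ form finitely many conjugacy classes in $G$.

\item[{\rm (iii)}] $T$ is stable under all automorphisms of $G$ (semilinear or
not) that stabilize $H$.

\end{enumerate}

If $G$ is defined over $\Qb$, then the classes in {\rm (ii)} are represented
by a finite list of $\Qb$-subgroups that does not depend on $k$.
\end{proposition}

\begin{proof}
Let $n$ be the least dimension of a faithful $G$-module, and $W$ the Weyl
group of $G^0$. We set $a = J(n)!$ and $b = |\pi_0(G)| \cdot |W|$. Below,
``bounded'' means bounded in terms of $G$ only.

Denote by $D$ the derived subgroup of $H^0$, and by $C$ its centralizer in
$H$. Then $C^0$ is the connected center of $H^0$, a torus. The group $H/CD$
embeds in $\Out(D)$, and hence has bounded order.

By (BS), we have $C = F \cdot C^0$ for a finite subgroup $F$. The finite
groups $F \cdot C^0[m!]$ form an increasing sequence with dense union in $C$.
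In each of them, any two $a$-th powers commute, by (J). So the same holds in
$C$. Let $S$ be the closed subgroup generated by the $a$-th powers of $C$. It
is commutative with identity component $C^0$, and hence diagonalizable. The
group $F$ has an abelian subgroup of index at most $J(n)$, which is generated
by $n$ elements. Since $F$ surjects onto $C/S$, we obtain
$[C:S] \leq J(n) \, a^n$.

Let $S_1$ be the group of $b$-th powers in $S$. Then $[S:S_1] \leq b^n$ and
$S_1^0 = C^0$. The diagonalizable group $S \cap G^0$ normalizes a maximal
torus $T_0$ of $G^0$ (see \cite[II.5.16]{SS}), so that $S_1 \subset T_0$. The
connected centralizer $M = C_G(S_1)^0$ is generated by $T_0$ and by some root
subgroups. Thus, $M$ lies in one of finitely many conjugacy classes. We define
$T$ as the connected center of $M$.

The construction is canonical, which yields (iii) and shows that $H$
normalizes $T$. We have $D \subset M$, so $T$ centralizes $D$. The group $S_1$
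is central in $M$; hence $C^0 \subset T$, and $[S_1 : S_1 \cap T]$ is bounded.
It follows that $(HT)^0 = DT$, which proves (i). Moreover,
\[ |\pi_0(HT)| \leq [H:CD] \, [C:S] \, [S:S_1] \, [S_1 : S_1 \cap T] \]
is bounded. By Lemma \ref{lem:rig} (i) applied to $C_G(T)$, the groups $DT$
form finitely many conjugacy classes. Now Lemma \ref{lem:rig} (ii) yields (ii)
and the final assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:quot}: first step}
\label{sec:tor}

Proposition \ref{prop:env} leads us to compare the subgroups that become equal
after multiplication by a torus.

\begin{lemma}\label{lem:tor}
Let $Q$ be a linear algebraic $k$-group such that $Q^0$ is a torus, and $Y$ a
$Q$-variety. As $R$ runs over the subgroups such that $R \cdot Q^0 = Q$, the
fields $k(Y)^R$ form finitely many isomorphism classes over $k$.
\end{lemma}

\begin{proof}
Choose a finite subgroup $F$ such that $Q = F \cdot Q^0$, and set
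$L = k(Y)^{Q^0}$. Denote by $\cS \subset k(Y)^{\times}$ the group of
eigenvectors of $Q^0$, and by $M$ the lattice of their weights. This yields an
exact sequence of $F$-modules
\[ 1 \longrightarrow L^{\times} \longrightarrow \cS \longrightarrow M
\longrightarrow 0, \]
and hence a class $\xi \in \Ext^1_F(M,L^{\times})$. These data do not depend
on $R$.

Set $R_0 = R \cap Q^0$, and let $\iota : N \to M$ be the inclusion of the
weights that are trivial on $R_0$. Then $N$ is stable under $R \cdot Q^0 = Q$.
Let $\cS_N \subset \cS$ be its preimage. The field $k(Y)^{R_0}$ is the
fraction field of the graded ring
\[ \Lambda = \bigoplus_{\nu \in N} k(Y)_{\nu}, \]
where $k(Y)_{\nu}$ denotes the eigenspace of weight $\nu$. Indeed, we may
assume $Y$ affine, as far as the action of $Q^0$ is concerned. Every
$R_0$-invariant rational function is then a quotient of two regular
eigenvectors of $R_0$ of the same weight, and we may divide both by a
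$Q^0$-homogeneous component of the denominator.

The group $F$ acts on $k(Y)^{R_0}$ via the surjection
$F \to \pi_0(Q) \simeq R/R_0$. We denote this action by $*$; its fixed field
is $k(Y)^R$. The action $*$ stabilizes $\cS_N$, and agrees with the original
action on $L$ and on $N$. So $(\cS_N,*)$ has a class
\[ \xi_R \in \Ext^1_F(N,L^{\times}) = H^1(F,\Hom(N,L^{\times})). \]
The ring $\Lambda$ is obtained from the group algebra $L[\cS_N]$ by
identifying the subgroup $L^{\times} \subset \cS_N$ with the scalars.
Therefore, the $F$-lattice $N$ and the class $\xi_R$ determine $\Lambda$ with
its action $*$, and hence $k(Y)^R$.

By (JZ), we may fix the isomorphism class of $N$. It remains to show that
$\xi_R$ takes finitely many values. Given $f \in F$, choose $t_f \in Q^0$ such
that $t_f f \in R$. For $s \in \cS_N$ of weight $\nu$, we have
\[ f * s = (f\nu)(t_f) \; f(s). \]
So the two actions on $\cS_N$ differ by a cocycle of $F$ with values in
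$\Hom(N,k^{\times})$. In other words, $\xi_R - \iota^*(\xi)$ lies in the image
of
\[ H^1(F,\Hom(N,k^{\times})) \simeq H^2(F,\Hom(N,\bZ)), \]
a finite group. Finally, $\iota \mapsto \iota^*(\xi)$ is a homomorphism from
the finitely generated group $\Hom_F(N,M)$ to a group killed by $|F|$. Thus,
its image is finite.
\end{proof}

\section{Unipotent radicals}
\label{sec:uni}

The unipotent subgroups of a group may vary in continuous families. The next
result shows that these moduli do not affect the fields of invariants.

\begin{proposition}\label{prop:uni}
Let $P = R' \ltimes U$, where $R'$ is reductive and $U$ is unipotent. Let $D$
be the derived subgroup of $R'^{\,0}$, and $X$ a $P$-variety. As $V$ runs over
the subgroups of $U$ normalized by $R'$, the fields $k(X)^{DV}$, equipped with
their action of $R'/D$, form finitely many isomorphism classes over $k$.
\end{proposition}

The proof is conveniently written in the language of gerbes; all of them will
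have linear algebraic groups as stabilizers. Set $K = k(X)^P$ and let $Z$ be
the generic fiber of $X \dasharrow X/P$. Then $[Z/P_K]$ is a gerbe over $K$,
the \emph{generic gerbe} of $X$. The total space of a vector bundle over such
a gerbe, or of a torsor under a vector bundle, is again a quotient stack, and
has a generic gerbe in turn.

For a gerbe $\cG$ over a field $K$, dividing the stabilizers by their
unipotent radicals yields a gerbe $\cG_{\red}$ over $K$ with reductive
stabilizers. On $\cG_{\red}$, every vector bundle is semisimple and has no
higher cohomology. The morphism $\cG \to \cG_{\red}$ is a tower of gerbes
banded by vector bundles, so the vanishing of $H^2$ implies that it has a
section. Thus, there is a morphism $\cL \to \cG$ of gerbes over $K$ that
identifies the stabilizers of $\cL$ with Levi subgroups of those of $\cG$. We
call any such morphism a \emph{Levi gerbe} of $\cG$. By a Levi gerbe of a
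quotient stack, we mean one of its generic gerbe.

\begin{lemma}\label{lem:step}
Let $\cL \to \cG$ be a Levi gerbe, $\cW$ an irreducible vector bundle on
$\cG$, and $\cA \to \cG$ a $\cW$-torsor. Then $\cW|_{\cL}$ is irreducible, and
one of the following holds, compatibly with the morphisms to $\cG$:

\begin{enumerate}

\item[{\rm (i)}] $\cL$ is a Levi gerbe of $\cA$.

\item[{\rm (ii)}] Every Levi gerbe of the total space of $\cW|_{\cL}$ is a
Levi gerbe of $\cA$.

\end{enumerate}

\end{lemma}

\begin{proof}
The fixed vectors of the unipotent radicals form a nonzero subbundle of $\cW$,
and hence all of $\cW$. So $\cW$ comes from $\cG_{\red} \simeq \cL$, which
proves the first assertion. Since $H^1(\cL,\cW) = 0$, we may identify
$\cA|_{\cL}$ with $\cW|_{\cL}$.

Over $\bar{K}$, the stabilizer of $\cG$ is a group $S = S_0 \ltimes S_u$,
where $S_0$ is the stabilizer of $\cL$ and $S_u = R_u(S)$. It acts on the
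fiber $W$ of $\cA$ by affine transformations. The subgroup $S_0$ acts
linearly, and $S_u$ acts by translations. These translations form a subbundle
of $\cW$, which is either $\cW$ or $0$.

In the former case, $S$ is transitive on $W$, and the stabilizer of the origin
has $S_0$ as a Levi subgroup. So (i) holds, via the zero section. In the
latter case, $S_u$ acts trivially on $W$. Then $S$ and $S_0$ have the same
invariant rational functions on $W$, and the stabilizer of $w \in W$ in $S$ is
$(S_0)_w \ltimes S_u$. So (ii) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uni}]
Let $U = U_1 \supset U_2 \supset \cdots$ be the descending central series, and
consider the $R'$-module $W_0 = \bigoplus_i U_i/U_{i+1}$.

We define finite sets $\Sigma_0 \subset \Sigma_1 \subset \cdots$ of triples
$(K,\cL,\cL \to BR')$, where $K$ is a field extension of $k$ and $\cL$ is a
gerbe over $K$ with reductive stabilizers. The set $\Sigma_0$ consists of one
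Levi gerbe of $[X/P]$, with the morphism to $BR'$ given by $P \to R'$. For
each member $\cL$ of $\Sigma_j$, the pull-back of $W_0$ to $\cL$ has finitely
many irreducible summands, up to isomorphism. We choose one Levi gerbe of the
total space of each of them, and add these to $\Sigma_j$ to obtain
$\Sigma_{j+1}$. None of this involves $V$.

Now let $V \subset U$ be normalized by $R'$. Then $U/V = P/R'V$, and
\[ [X/R'V] \simeq [(X \times U/V)/P]. \]
The morphism $U/VU_{i+1} \to U/VU_i$ is a $P$-equivariant torsor under a
quotient of the $R'$-module $U_i/U_{i+1}$. So $[X/R'V] \to [X/P]$ is a tower
of torsors under subquotients of the pull-back of $W_0$.

A torsor under a nonzero vector bundle $\cW$ on a gerbe can be factored as a
torsor under an irreducible quotient $\cW/\cW_1$, followed by a torsor under
the pull-back of $\cW_1$. We repeat this, passing each time to the generic
gerbe. In this way, we reach the generic gerbe $\cG_V$ of $[X/R'V]$ in at most
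$\dim U$ steps, each of which is a torsor under an irreducible subquotient of
the pull-back of $W_0$. By Lemma \ref{lem:step} and induction, $\cG_V$ has a
Levi gerbe $\cL_V$ that is isomorphic, over $k$ and over $BR'$, to a member of
$\Sigma_{\dim U}$.

Set $Q = R'/D$. The field $k(X)^{DV}$ is the field of rational functions on
the $Q$-torsor over $\cG_V$ given by $\cG_V \to BR' \to BQ$. As $Q^0$ is a
torus, the unipotent radicals of the stabilizers map trivially to $Q$. So this
torsor comes from $(\cG_V)_{\red} \simeq \cL_V$, and the corresponding torsor
over $\cL_V$ has the same field of rational functions, with the same action of
$Q$. Hence this field with its action is determined by a member of the finite
set $\Sigma_{\dim U}$.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:quot}}
\label{sec:compl}

Let $H \subset G$ be a subgroup, and write $H = R \ltimes V$ with $R$
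reductive and $V = R_u(H)$. We may replace $H$ with any conjugate.

Apply (BT) to the image of $V$ in $G^0/R_u(G)$. This yields a subgroup
$U \supset V$, normalized by $H$, which is the unipotent radical of a
parabolic subgroup of $G^0$. There are finitely many conjugacy classes of such
subgroups, so we may fix $U$. We also fix a Levi subgroup $L$ of $N_G(U)$. By
(M), we may assume that $R \subset L$.

Next, apply Proposition \ref{prop:env} to $R \subset L$. After conjugating by
$L$, we may fix the group $RT$, where $T = T(R)$. This also fixes $T$ and the
derived subgroup $D$ of $R^0$.

The torus $T$ need not normalize $V$, so we shrink it. The group
$T \cap N_G(V)$ is the stabilizer in $T$ of the point $\Lie(V)$ in a
Grassmannian of $\Lie(U)$. A torus acting linearly on a projective space has
only finitely many stabilizers. So we may fix $T \cap N_G(V)$. Its identity
component $T_V$ is normalized by $R$; we set $R' = R \, T_V$.

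We have $R \cap DT = D \, (R \cap T)$ and $R \cap T \subset T \cap N_G(V)$.
Therefore, $R'^{\,0} = D \, T_V$ and
\[ |\pi_0(R')| \leq |\pi_0(RT)| \cdot |\pi_0(T \cap N_G(V))|. \]
By Lemma \ref{lem:rig} (ii), the groups $R'$ form finitely many conjugacy
classes in $L$. Thus, after a further conjugation, we may fix $R'$.

The group $R'$ normalizes both $U$ and $V$. By Proposition \ref{prop:uni}, we
may fix the isomorphism class of the field $k(X)^{DV}$ with its action of
$Q = R'/D$. This is the function field of a $Q$-variety $Y$, namely, a
suitable model of the rational quotient $X/DV$. Finally,
\[ k(X)^H = k(Y)^{R/D} \quad \text{and} \quad (R/D) \cdot Q^0 = Q. \]
Each of the choices made so far was among finitely many possibilities. So the
theorem follows from Lemma \ref{lem:tor}. \qed

\section{Proof of Theorem \ref{thm:hom}}
\label{sec:hom}

Over an arbitrary field, the stabilizers are only defined over $\bar{K}$, and
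we have to keep track of the Galois action. Let $Z$ be a $G$-homogeneous
$K$-variety, $z \in Z(\bar{K})$, and $H \subset G_{\bar{K}}$ its stabilizer.
Denote by $\Theta(z)$ the group of semilinear automorphisms
$\Int(g) \circ \sigma$ of $G_{\bar{K}}$, where $\sigma \in \Gal(\bar{K}/K)$,
$g \in G(\bar{K})$ and $g \cdot \sigma(z) = z$. It stabilizes $H$.

If a subgroup $H^{\sharp} \supset H$ is stable under $\Theta(z)$, then the
morphism $G_{\bar{K}}/H \to G_{\bar{K}}/H^{\sharp}$ descends to an equivariant
$K$-morphism $Z \to Z^{\sharp}$. Suppose in addition that
$H^{\sharp} = H \cdot R_u(H^{\sharp})$. Then the generic fiber of this
morphism is homogeneous under a unipotent group, namely, the unipotent radical
of the stabilizer of the generic point of $Z^{\sharp}$. So $Z$ is
$K$-birational to $Z^{\sharp} \times \bA^m$ by (R).

\subsection*{Reduction to finitely many groups}
Taking $H^{\sharp} = H \cdot R_u(G_{\bar{K}})$ and dividing by the kernel of
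the action, we may assume that $G$ is reductive and acts faithfully on $Z$,
where now $\dim Z \leq d$. A faithful action of a torus is generically free,
so $G$ has rank at most $d$.

Choose a maximal $K$-torus $T_0 \subset G$. The Weyl group and
$\Gal(\bar{K}/K)$ generate a finite group $\Pi$ of automorphisms of the root
datum of $(G,T_0)$. By (JZ), there are finitely many possibilities for the
character lattice of $T_0$ with its action of $\Pi$. Each reflection in $\Pi$
determines the corresponding root and coroot up to finitely many choices. So
we may fix the root datum and $\Pi$. We identify $(G,T_0)_{\bar{K}}$ with the
base change of a fixed pair over $\Qb$.

The group $G$ splits over an extension of degree at most $|\Pi|$. By
restriction of scalars, it has a faithful module over $K$ of dimension at most
$n$, where $n$ depends only on $d$.

\subsection*{Reduction to a torsor under a torus}
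Let $P$ be the parabolic subgroup given by (BT) for $R_u(H)$. Then
$H \subset P$. Set $U = R_u(P)$. Taking $H^{\sharp} = HU$, we may assume that
$R_u(H) = U$. So $R = H/U$ is a reductive subgroup of $L = P/U$.

Let $T = T(R) \subset L$ be given by Proposition \ref{prop:env}. Set
$R' = RT$, and let $H' \subset P$ be its preimage. This group is stable under
$\Theta(z)$, and hence yields a $K$-morphism $Z \to Z'$; we denote by $z'$ the
image of $z$. After changing $z$, we may assume that $H'$ belongs to a fixed
finite list of $\Qb$-subgroups, that $T_0 \subset P$, and that $T$ lies in the
image of $T_0$. So we may fix $H'$. We denote by $D$ the derived subgroup of
$R'^{\,0}$, and by $M$ the character lattice of $T$.

The stabilizers of the points of $Z'$ form a group scheme over $Z'$. The
radicals of the reductive quotients of their identity components form a
$G$-equivariant torus $\cT$ over $Z'$, with fiber $T$ at $z'$. Its monodromy
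group $\Gamma \subset \GL(M)$ is the image of $\Theta(z')$.

We claim that there are finitely many possibilities for $\Gamma$. Indeed,
every $\tau \in \Theta(z')$ stabilizes $P$ and the preimage in $P$ of
$C_L(T)$. This preimage is connected, it has $T_0$ and $\tau(T_0)$ as maximal
tori, and it acts trivially on $T$. So we may modify $\tau$ by an inner
automorphism, without changing its action on $M$, so that it stabilizes $T_0$.
It then acts on the character lattice of $T_0$ through $\Pi$. This proves the
claim, and we may fix $\Gamma$.

The fiber of $Z \to Z'$ at $z'$ is $R'/R = T/(R \cap T)$. Thus, $Z$ is a
$G$-equivariant torsor over $Z'$ under a quotient torus $\bar{\cT}$ of $\cT$.
The character lattice of the fiber $\bar{T} = T/(R \cap T)$ is a
$\Gamma$-sublattice $\iota : N \to M$. This is the only remaining datum that
takes infinitely many values.

For any $G$-equivariant $\bar{\cT}$-torsor $E$ over $Z'$, the group
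$H'^{\,0}$ acts on the fiber at $z'$ by translations, via a homomorphism to
$\bar{T}$. This homomorphism is trivial on $U$ and on $D$. So it is given by a
homomorphism $T \to \bar{T}$, or equivalently by an element
\[ w(E) \in \Hom_{\Gamma}(N,M). \]
We call $w(E)$ the \emph{weight} of $E$. The weight is additive for the
contracted product of torsors, and $w(Z) = \iota$.

\begin{lemma}\label{lem:wt}
Set $e = n! \, |\Gamma|$. For any $\psi \in \Hom_{\Gamma}(N,M)$, there is a
$G$-equivariant $\bar{\cT}$-torsor over $Z'$ which has weight $e\psi$ and
admits a rational section.
\end{lemma}

\begin{proof}
Let $\tilde{Z} \to Z'$ be the connected Galois cover with group $\Gamma$ that
splits $\cT$. It is a component of the scheme of trivializations of the
character sheaf of $\cT$. As $G$ is connected, it acts on $\tilde{Z}$ and
preserves the splitting. So every $G$-linearized line bundle on $\tilde{Z}$
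has a weight in $M$, which defines a homomorphism $\Pic^G(\tilde{Z}) \to M$.

We check that its image contains $n! \, M$. Consider the trivial bundle on
$\tilde{Z}$ whose fiber is a faithful $G$-module of dimension at most $n$.
Equip it with the socle filtration for the unipotent radicals of the
stabilizers. The torus $\cT$ acts faithfully on the associated graded bundle,
which decomposes into $G$-linearized weight subbundles. Their weights
$\lambda$ generate $M$. The determinant of the subbundle of weight $\lambda$
has weight $r\lambda$, where $1 \leq r \leq n$. This proves our assertion.

Since $N$ is a free abelian group, we may lift $n! \, \psi$ to a homomorphism
$N \to \Pic^G(\tilde{Z})$. This gives a $G$-equivariant torsor over
$\tilde{Z}$ under the split torus $\bar{\cT}_{\tilde{Z}}$, of weight
$n! \, \psi$. It has a rational section by Hilbert's Theorem 90. Its norm
along $\tilde{Z} \to Z'$ is a $G$-equivariant $\bar{\cT}$-torsor with a
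rational section, of weight
\[ \sum_{\gamma \in \Gamma} \gamma \circ (n! \, \psi) \circ \gamma^{-1}
= e \psi. \qedhere \]
\end{proof}

\subsection*{Changing the sublattice}
By (JZ), we may fix the isomorphism class of the $\Gamma$-lattice $N$. The
group $\Hom_{\Gamma}(N,M)$ has finitely many classes modulo $e$. In each class
that contains an injective map, choose one such map, once and for all. Let $w$
be the chosen representative of the class of $\iota$, and write
$w = \iota + e \psi$.

Let $Z^*$ be the contracted product of $Z$ with the torsor given by Lemma
\ref{lem:wt}. Then $Z^*$ and $Z$ have isomorphic generic fibers over $Z'$, and
hence are $K$-birational. Also, $Z^*$ has weight $w$. As $w$ is injective, $T$
acts transitively on the fiber of $Z^*$ at $z'$. So $Z^*$ is $G$-homogeneous.

The stabilizer of a point of this fiber is the preimage in $H'$ of a subgroup
$R^* \subset R'$ such that
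\[ D \subset R^*, \qquad R^* \, T = R', \qquad R^* \cap T = A, \]
where $A \subset T$ is the common kernel of the characters in $w(N)$. There
are finitely many possibilities for $A$, and all of them are defined over
$\Qb$. Moreover, $R^*$ has identity component $D A^0$, and at most
$|\pi_0(R')| \cdot |\pi_0(A)|$ components. By Lemma \ref{lem:rig} (ii), it is
conjugate in $L$ to a member of a finite list of $\Qb$-subgroups. None of the
lists depends on $K$. This completes the proof of Theorem \ref{thm:hom}. \qed

\begin{proof}[Proof of Corollary \ref{cor:fin}]
(i) Over such a field, $H^1(K,A)$ is finite for any linear algebraic group $A$
\cite[Thm.~6.2]{BS}. The reductive groups $G^*$ occurring in the above proof
have rank at most $d$, and their Galois action factors through one of finitely
many groups $\Pi$. So they are inner forms of finitely many quasi-split
groups, and form finitely many isomorphism classes. For each of them, the
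geometric stabilizers of the varieties $Z^*$ form finitely many conjugacy
classes. Those $Z^*$ with a given class of stabilizers are forms of each other
as $G^*$-varieties. They are thus classified by the first Galois cohomology
set of a linear algebraic group, the group of equivariant automorphisms of one
of them.

(ii) Apply Theorem \ref{thm:hom} to the generic fiber, with $K = k(X)^G$.
Every reductive quotient of $G_K$ is defined over $k$, so the identification
of $G^*$ with some $G_i$ in the above proof can be made over $k$. Then $Z^*$
is a $K$-form of some $G_i/H_i$ as a $G_i$-variety. Hence it is the twist of
$G_i/H_i$ by a torsor under $N_{G_i}(H_i)/H_i$. We take for the $Z_j$ the
products $G_i/H_i \times \bA^m$ of dimension $d$.

(iii) The group $H$ acts faithfully on a unirational variety of dimension at
most $d$. By results of Prokhorov--Shramov \cite{PS} and Birkar \cite{Birkar},
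it has an abelian subgroup of index at most $c$, where $c$ depends only on
$d$. This subgroup has essential dimension at most $d$, and hence is generated
by $d$ elements \cite[Thm.~6.1]{BR}. Inducing a faithful representation of it,
we embed $H$ in $\GL_{cd}$. The stable birational class of $V/H$ does not
depend on the faithful module $V$, by the no-name lemma \cite[\S 3]{CS}. So
the assertion follows from Theorem \ref{thm:quot}.
\end{proof}

\section{Proof of Theorem \ref{thm:sec}}
\label{sec:sec}

We need a rationality property of quotients of flag varieties.

\begin{lemma}\label{lem:flag}
Let $\cF$ be the variety of Borel subgroups of a split connected linear
algebraic $K$-group, and $S$ a $K$-subgroup that fixes a $K$-point of $\cF$.
Then $K(\cF)^S$ is purely transcendental over $K$.
\end{lemma}

\begin{proof}
We may assume that the group is reductive. Then $S$ lies in a split Borel
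subgroup $T \ltimes U$. By (M), we may assume that $S = S_0 \ltimes S_u$,
where $S_0 \subset T$ and $S_u \subset U$. The open orbit of $T \ltimes U$ in
$\cF$ is isomorphic to $U$, on which $U$ acts by left translation and $T$ by
conjugation.

Choose a chain of $S_0$-stable subgroups
$S_u = V_0 \subset V_1 \subset \cdots \subset V_m = U$, each normal of
codimension $1$ in the next. Choose eigenvectors
$x_i \in \Lie(V_i) \setminus \Lie(V_{i-1})$ of $S_0$. Then
\[ S_u \times \bA^m \longrightarrow U, \quad
(u,t_1,\ldots,t_m) \longmapsto u \exp(t_1 x_1) \cdots \exp(t_m x_m) \]
is an $S_0$-equivariant isomorphism. So $K(\cF)^S = K(t_1,\ldots,t_m)^{S_0}$,
where $S_0$ acts diagonally. This field is generated by the monomials in a
basis of the lattice of invariant Laurent monomials.
\end{proof}

Set $X = G/H$. Translating the given rational section, we see that the
$H$-torsor $G \to X$ is locally trivial for the Zariski topology. In
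particular, $H$ is connected, and every point of $X$ with values in a field
lifts to $G$.

By (R), the morphism $X \to G/R_u(G)H$ has a rational section and a rational
generic fiber. So the generic point of $G/R_u(G)H$ lifts to $G$, and hence to
$G/R_u(G)$. Thus, we may assume that $G$ is reductive.

Choose Borel subgroups $B_H \subset H$ and $B \subset G$ with $B_H \subset B$.
Set $\cF = H/B_H$ and $K = k(X)^B$. By (R), the generic fiber $O$ of
$X \dasharrow X/B$ has a $K$-point $x$, and
\begin{equation}\label{eqn:split}
k(X) \simeq K(t_1,\ldots,t_r), \qquad r = \dim O.
\end{equation}
Lift $x$ to $g \in G(K)$. Set $B' = g^{-1} B_K \, g$ and $S = B' \cap H_K$, so
that $O \simeq B'/S$.

We claim that $S$ fixes a $K$-point of $\cF$. The restriction of the torsor
$G \to X$ to $O$ is induced from the $S$-torsor $B' \to B'/S$, and it has a
rational section. This yields an $S$-equivariant rational map
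$B' \dasharrow H_K$, and hence one from $B'$ to $\cF_K$; here $S$ acts on $B'$
by $s \cdot b = b s^{-1}$. Let $W$ be a generically free $B'$-module. As $B'$
is special, there is a $B'$-equivariant rational map $W \dasharrow B'$, which
is necessarily dominant. By composition, we obtain an $S$-equivariant rational
map $W \dasharrow \cF_K$.

We now use the going-down argument of Koll\'ar and Szab\'o
\cite[Prop.~A.2]{RY}. The module $W$ has a complete flag of $B'$-stable
$K$-subspaces. Since $\cF$ is projective, a rational map from a vector space
to $\cF$ can be restricted to any hyperplane. Restricting successively to the
members of the flag, we end with an $S$-fixed $K$-point of $\cF$. This proves
the claim.

Next, we compute the field $E = k(G/B_H)^B$ in two ways. On the one hand,
$E \simeq k(G/B)^{B_H}$ is purely transcendental over $k$, by Lemma
\ref{lem:flag}. On the other hand, $G/B_H \to X$ is a $B$-equivariant
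fibration with fiber $\cF$, so that $E \simeq K(\cF)^S$. By the claim and
Lemma \ref{lem:flag} again,
\begin{equation}\label{eqn:E}
E \simeq K(t_1,\ldots,t_s)
\end{equation}
for some $s \geq 0$.

It remains to compare $r$ and $s$. The stabilizer in $B$ of a general point of
$G/B_H$ lies in the intersection of two opposite Borel subgroups, which is a
maximal torus. So the general $B$-orbits have dimension at least $\dim G/B$.
Also, $\cF$ embeds in $G/B$ as the $H$-orbit of the base point. Therefore,
\[ \trdeg_k E \leq \dim X + \dim \cF - \dim G/B \leq \dim X. \]
In view of (\ref{eqn:split}) and (\ref{eqn:E}), this means that $s \leq r$.
Hence $k(X)$ is purely transcendental over a subfield isomorphic to $E$, and
$X$ is rational. \qed

\begin{remark}\label{rem:final}
The finiteness statements are sharp in several respects. The groups have to be
linear: the quotients of an elliptic curve by its finite subgroups form
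infinitely many birational classes. Birational equivalence cannot be replaced
with isomorphism, since the complex threefolds $\SL_2/\mu_n$ have distinct
fundamental groups. Finally, the twisting in Theorem \ref{thm:hom} cannot be
avoided, as shown by the conics over $\bQ$.

Our proofs use Jordan's theorem, Levi decompositions and the complete
reducibility of representations of reductive groups. All three fail in
positive characteristic, and we do not know whether Theorem \ref{thm:quot}
holds in that setting.
\end{remark}

\end{document}
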